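\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\DeclareMathOperator{\tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{How far the Wigner-Yanase entropy is\\ from being subadditive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen disproved the subadditivity of the Wigner-Yanase entropy with a state of two qubits. It was later shown that subadditivity for $N$ parties holds up to a factor $N$, and that this factor is optimal when the dimensions are unrestricted. We prove that the optimal factor for two qubits is $3/2$, and that it is $(N+1)/2$ for $N$ qubits whose observables have a common spectral gap. For unrestricted dimensions we determine all linear inequalities between the entropies of subsystems: each one is a consequence of monotonicity. This last result holds for every metric adjusted skew information, even on separable states.
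\end{abstract}

\section{Introduction}

Let $\rho$ be a positive semi-definite operator and $k$ a self-adjoint operator on a Hilbert space of finite dimension. The Wigner-Yanase entropy $S$ and the skew information $I$ are given \cite{WY} by
\[
S(\rho,k)=-I(\rho,k)=\frac12\tr[\rho^{1/2},k]^2 .
\]
Both are continuous and homogeneous in $\rho$, so the trace of $\rho$ need not be normalized. Suppose that $\rho$ acts on $H_1\otimes\cdots\otimes H_N$ and that an observable $k_j$ is given on each $H_j$. For a non-empty set $M\subseteq\{1,\dots,N\}$ we let $\rho_M$ be the reduced state of the parties in $M$, and we put $k_M=\sum_{j\in M}k_j$, suppressing identity factors. The sum of all the $k_j$ is denoted by $k$. We are interested in the smallest factor $C$ for which
\begin{equation}\label{factor}
C\,S(\rho,k)\le\sum_{j=1}^N S(\rho_j,k_j),\quad\text{that is,}\quad
\sum_{j=1}^N I(\rho_j,k_j)\le C\,I(\rho,k).
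\end{equation}

Subadditivity is the case $C=1$. It was conjectured by Wigner and Yanase, who verified it for pure states of two parties. Hansen \cite{H07} refuted the conjecture with a state of two qubits that requires $C>1.159$, and Seiringer \cite{S} refuted it for pure states of three parties. Cai, Li and Luo \cite{CLL} proved (\ref{factor}) for two parties with $C=2$, and Cai and Hansen \cite{CH} extended this to the metric adjusted skew informations of \cite{H08}. Finally Takagi \cite{T} showed, for all these measures, that $C=N$ is valid and is the best constant independent of the dimensions. To our knowledge this is the strongest earlier result.

We go beyond it in two directions. First, we find the exact size of the failure in the setting of Hansen's example. For two qubits and arbitrary observables the optimal factor is $3/2$ (Theorem~\ref{two}). For $N$ qubits it is $(N+1)/2$, provided the $k_j$ have the same spectral gap, as they do when every qubit carries the same observable (Theorem~\ref{many}).

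Secondly, we consider all $2^N-1$ subsystems at once. The skew information is known to be monotone,
\begin{equation}\label{mono}
0\le I(\rho_M,k_M)\le I(\rho_{M'},k_{M'})\qquad M\subseteq M',
\end{equation}
cf.\ \cite{CH,T}. We show that every strictly increasing set function is exactly the list of skew informations of some separable state (Theorem~\ref{cone}). The failure of subadditivity and of strong subadditivity, and the optimality of Takagi's constant, are special cases. The model for this theorem is the corresponding result for the relative entropy by Ibinson, Linden and Winter \cite{ILW}.

\section{The optimal factor for two qubits is $3/2$}

\begin{theorem}\label{two}
Let $H_1=H_2=\mathbf C^2$. For all states $\rho_{12}$ and all observables $k_1,k_2$,
\[
\frac32\,S(\rho_{12},k_{12})\le S(\rho_1,k_1)+S(\rho_2,k_2).
\]
No smaller constant can replace $3/2$.
\end{theorem}

We begin with a state that comes close to the bound. Take $k_1=k_2=\operatorname{diag}(0,1)$ and
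\[
\rho_{12}^{1/2}=\begin{pmatrix}10&1&1&0\\1&10&10&1\\1&10&10&1\\0&1&1&10\end{pmatrix},
\qquad\text{so that}\qquad
\rho_1=\rho_2=\begin{pmatrix}304&60\\60&304\end{pmatrix}.
\]
Then $S(\rho_{12},k_{12})=-4$ and $S(\rho_1,k_1)=S(\rho_2,k_2)=-152+2\sqrt{5551}$. Hence $C\ge76-\sqrt{5551}\approx1.495$. This example belongs to a family, treated in the next section, for which the ratio tends to $3/2$.

The upper bounds rest on the following estimate for one qubit.

\begin{lemma}\label{rows}
Let $\Psi$ be a matrix with two rows $(y_r)$ and $(z_r)$ such that $\sigma=\Psi\Psi^*$ is positive definite. Put $t=\tr\sigma^{1/2}$ and $x=\sum_r|y_r|\,|z_r|$. Then
\[
I\bigl(\sigma,\operatorname{diag}(0,\kappa)\bigr)\le\frac{\kappa^2x^2}{t^2},
\]
with equality if the entries of $\Psi$ are non-negative. Moreover, for every set $R$ of columns,
\[
t\ge\Bigl(\sum_{r\in R}|y_r|^2\Bigr)^{1/2}+\Bigl(\sum_{r\notin R}|z_r|^2\Bigr)^{1/2}.
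\]
\end{lemma}

\begin{proof}
Let $\eta=\sigma^{1/2}$. The skew information equals $\kappa^2|\eta_{12}|^2$, and $\eta^2=\sigma$ gives $t\eta_{12}=\sigma_{12}=\sum_r y_r\bar z_r$. This proves the first claim. Next, replace by zero the entries of the first row outside $R$ and those of the second row inside $R$, and normalize each row that is not zero. The resulting matrix $W$ has orthogonal rows and is a contraction. Since $t$ is the trace norm of $\Psi$ we have $t\ge|\tr\Psi W^*|$, which is the second claim.
\end{proof}

For a system of $N$ qubits we may add scalars to the observables and choose bases such that $k_j=\operatorname{diag}(0,\kappa_j)$ with $\kappa_j\ge0$. The product basis is indexed by the subsets $\alpha$ of $\{1,\dots,N\}$, and $k$ has the eigenvalues $\kappa(\alpha)=\sum_{j\in\alpha}\kappa_j$. With $\xi=\rho^{1/2}$ we have
\begin{equation}\label{total}
I(\rho,k)=\frac12\sum_{\alpha,\beta}\bigl(\kappa(\alpha)-\kappa(\beta)\bigr)^2|\xi_{\alpha\beta}|^2 .
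\end{equation}
Furthermore $\rho_j=\Psi_j\Psi_j^*$, where the columns of $\Psi_j$ are indexed by the pairs $(\alpha,\beta)$ with $j\notin\alpha$, and the two rows are $\xi_{\alpha\beta}$ and $\xi_{\alpha\cup\{j\},\beta}$. By continuity, it is enough to prove upper bounds for positive definite $\rho$.

\begin{proof}[Proof of the inequality in Theorem \ref{two}]
We may assume that $\kappa_1\ge\kappa_2$ and $\kappa_1>0$. In the basis $00,01,10,11$ we denote the absolute values of the entries of $\xi$ by
\[
\begin{pmatrix}d_1&b_1&a_1&h\\ b_1&d_2&g&a_2\\ a_1&g&d_3&b_2\\ h&a_2&b_2&d_4\end{pmatrix}.
\]
Put $a=a_1+a_2$, $b=b_1+b_2$, $\delta=d_1+d_2+d_3+d_4$ and
\[
D_1=(d_1+d_3)^2+(d_2+d_4)^2,\qquad D_2=(d_1+d_2)^2+(d_3+d_4)^2 .
\]
Note that $D_j\ge\delta^2/2$. By (\ref{total}) we have $I(\rho_{12},k_{12})=\|U\|^2$, where
\[
U=\bigl(\kappa_1a_1,\ \kappa_1a_2,\ \kappa_2b_1,\ \kappa_2b_2,\ (\kappa_1+\kappa_2)h,\ (\kappa_1-\kappa_2)g\bigr).
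\]
The absolute values of the entries of $\Psi_1$ are
\[
\begin{pmatrix}d_1&b_1&a_1&h&b_1&d_2&g&a_2\\ a_1&g&d_3&b_2&h&a_2&b_2&d_4\end{pmatrix},
\]
and those of $\Psi_2$ arise by interchanging $d_2$ with $d_3$ and $a_i$ with $b_i$. Let $x_j,t_j$ be the numbers attached to $\Psi_j$ in Lemma~\ref{rows}. Then
\begin{align*}
x_1&=a_1(d_1+d_3)+a_2(d_2+d_4)+b(g+h),\\
x_2&=b_1(d_1+d_2)+b_2(d_3+d_4)+a(g+h).
\end{align*}
The choice $R=\{1,5,6,7\}$, followed by the triangle inequality in $\mathbf R^4$, yields
\begin{equation}\label{tA}
t_1^2\ge D_1+4g^2+b^2,\qquad t_2^2\ge D_2+4g^2+a^2 .
\end{equation}
In the same way $R=\{1,2,5,6\}$ yields $t_1^2\ge D_1+2b^2$. Averaging the two bounds for $t_1^2$ we get
\begin{equation}\label{tB}
t_1^2\ge D_1+2g^2+\tfrac32b^2 .
\end{equation}

Now set $c_j=\kappa_jx_j/t_j^2$ and
\[
G=c_1\kappa_1x_1+c_2\kappa_2x_2=c_1^2t_1^2+c_2^2t_2^2 .
\]
Lemma~\ref{rows} gives $I(\rho_1,k_1)+I(\rho_2,k_2)\le G$. We shall find a vector $W$ with $(U\mid W)=G$ and $\|W\|^2\le\frac32G$. The Cauchy-Schwarz inequality then gives $G\le\frac32\|U\|^2$, as required.

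Let $\theta=\kappa_1/(\kappa_1+\kappa_2)$, and let $u,v$ be numbers with $u\kappa_1-v(\kappa_1-\kappa_2)=\kappa_2$. We define
\[
\begin{array}{ll}
W_1=c_1(d_1+d_3)+uc_2g,\quad&W_2=c_1(d_2+d_4)+uc_2g,\\[0.5ex]
W_3=c_2(d_1+d_2)+c_1g,&W_4=c_2(d_3+d_4)+c_1g,\\[0.5ex]
W_5=\theta c_1b+(1-\theta)c_2a,&W_6=c_1b-vc_2a .
\end{array}
\]
Expansion shows that $(U\mid W)=G$ and that
\[
\|W\|^2=c_1^2(D_1+2g^2)+c_2^2(D_2+2u^2g^2)+2(1+u)c_1c_2g\delta+W_5^2+W_6^2 .
\]

\emph{The case $\kappa_2\ge\kappa_1/2$.} We take $u=v=1$. The coefficient of $c_1c_2ab$ in $W_5^2+W_6^2$ is negative, and $1/2\le\theta\le2/3$. Therefore
\[
W_5^2+W_6^2\le\tfrac32(c_1^2b^2+c_2^2a^2).
\]
Since $4c_1c_2\le2(c_1^2+c_2^2)$ and $2g\delta\le\delta^2/4+4g^2\le D_j/2+4g^2$, we arrive at
\[
\|W\|^2\le\tfrac32c_1^2(D_1+4g^2+b^2)+\tfrac32c_2^2(D_2+4g^2+a^2).
\]
By (\ref{tA}) this is at most $\frac32G$.

\emph{The case $\kappa_2<\kappa_1/2$.} We take $u=\kappa_2/\kappa_1<1/2$ and $v=0$. Convexity of the square gives $W_5^2+W_6^2\le2c_1^2b^2+c_2^2a^2$. We also have
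\[
2(1+u)c_1c_2g\delta\le\bigl(c_1^2+\tfrac94c_2^2\bigr)g\delta
\le c_1^2\bigl(\tfrac12D_1+g^2\bigr)+c_2^2\bigl(\tfrac12D_2+\tfrac{81}{16}g^2\bigr).
\]
Consequently
\[
\|W\|^2\le c_1^2\bigl(\tfrac32D_1+3g^2+2b^2\bigr)+c_2^2\bigl(\tfrac32D_2+\tfrac{89}{16}g^2+a^2\bigr).
\]
This is at most $\frac32G$, by (\ref{tB}) for the first term and (\ref{tA}) for the second.
\end{proof}

\section{The optimal factor for $N$ qubits with equal gaps is $(N+1)/2$}

The gap of a qubit observable is the distance between its two eigenvalues.

\begin{theorem}\label{many}
Let $k_1,\dots,k_N$ be qubit observables with the same non-zero gap. Every state $\rho$ of the $N$ qubits satisfies
\[
\frac{N+1}{2}\,S(\rho,k)\le\sum_{j=1}^NS(\rho_j,k_j),
\]
and no smaller constant has this property.
\end{theorem}

\begin{proof}
After scaling, $\kappa_j=1$ for all $j$. We use the standard device of reading $\xi=\rho^{1/2}$ as a vector of $2N$ qubits. Let $\Omega=\{1,\dots,N,1',\dots,N'\}$ and identify the pair $(\alpha,\beta)$ with the subset $\omega=\alpha\cup\{j'\mid j\notin\beta\}$ of $\Omega$. Put
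\[
\psi(\omega)=|\xi_{\alpha\beta}|,\qquad e(\omega)=|\omega|-N=|\alpha|-|\beta| .
\]
Then $\sum_\omega e(\omega)^2\psi(\omega)^2=2I(\rho,k)$ by (\ref{total}). For $j\in\Omega$ we define
\[
x_j=\sum_{\omega\not\ni j}\psi(\omega)\psi(\omega\cup\{j\}),\quad
A_j=\sum_{\substack{\omega\not\ni j\\ e(\omega)\ge0}}\psi(\omega)^2,\quad
B_j=\sum_{\substack{\omega\ni j\\ e(\omega)\le0}}\psi(\omega)^2 .
\]
Let $A_j^0$ and $B_j^0$ be the parts of the last two sums with $e(\omega)=0$. They are positive, since the diagonal entries of $\xi$ are positive. Put $s_j=A_j^{1/2}+B_j^{1/2}$.

For $j=1,\dots,N$ we apply Lemma~\ref{rows} to $\Psi_j$, with $R$ consisting of the columns where $|\alpha|\ge|\beta|$, and obtain $I(\rho_j,k_j)\le x_j^2/s_j^2$. Interchanging $\alpha$ and $\beta$ preserves $\psi$ and reverses the sign of $e$, so $x_{j'}=x_j$, $A_{j'}=B_j$ and $B_{j'}=A_j$. With $c_j=x_j/s_j^2$ we thus have
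\begin{equation}\label{G}
2\sum_{j=1}^NI(\rho_j,k_j)\le G,\qquad\text{where}\quad G=\sum_{j\in\Omega}c_jx_j=\sum_{j\in\Omega}c_j^2s_j^2 .
\end{equation}

In each product $\psi(\omega)\psi(\omega\cup\{j\})$, one of the two sets has a strictly larger value of $|e|$ than the other. Collecting the terms according to that set, we get $G=\sum_{e(\omega)\ne0}\psi(\omega)\varphi(\omega)$ with
\[
\varphi(\omega)=\begin{cases}
\sum_{j\in\omega}c_j\,\psi(\omega\setminus\{j\})&e(\omega)>0,\\[0.5ex]
\sum_{j\notin\omega}c_j\,\psi(\omega\cup\{j\})&e(\omega)<0.
\end{cases}
\]
The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
G^2\le2I(\rho,k)\,(Q_1+Q_2),
\end{equation}
where $Q_1$ and $Q_2$ are the sums of $\varphi^2/e^2$ over the sets with $|e|=1$ and $|e|\ge2$, respectively.

If $|e(\omega)|=m\ge2$, then $\varphi(\omega)$ has $N+m$ terms, and
\[
\frac{N+m}{m^2}\le\frac{N+2}{4}\le\frac{N+1}{2}.
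\]
Applying Cauchy-Schwarz to each $\varphi(\omega)$ we find
\begin{equation}\label{Q2}
Q_2\le\frac{N+1}{2}\sum_{j\in\Omega}c_j^2\,(A_j-A_j^0+B_j-B_j^0).
\end{equation}

In $Q_1$ we expand the squares. Writing $\tilde\omega=(\omega\setminus\{i\})\cup\{j\}$ we obtain
\[
Q_1=\sum_{j\in\Omega}c_j^2(A_j^0+B_j^0)+2Y,\qquad
Y=\sum_{e(\omega)=0}\ \sum_{i\in\omega,\,j\notin\omega}c_ic_j\,\psi(\omega)\psi(\tilde\omega).
\]
Let $p_j(\omega)$ be $(B_j^0/A_j^0)^{1/4}$ if $j\notin\omega$, and the reciprocal of this number if $j\in\omega$. Then
\[
\sum_{e(\omega)=0}p_j(\omega)^2\psi(\omega)^2=2(A_j^0B_j^0)^{1/2}.
\]
The numbers $p_i(\omega)p_j(\omega)$ and $p_i(\tilde\omega)p_j(\tilde\omega)$ are reciprocal, hence
\[
2\psi(\omega)\psi(\tilde\omega)\le p_i(\omega)p_j(\omega)\psi(\omega)^2+p_i(\tilde\omega)p_j(\tilde\omega)\psi(\tilde\omega)^2 .
\]
Since $(\omega,i,j)\mapsto(\tilde\omega,j,i)$ permutes the terms of $Y$, it follows that
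\begin{align*}
2Y&\le2\sum_{e(\omega)=0}\psi(\omega)^2\Bigl(\sum_{i\in\omega}c_ip_i(\omega)\Bigr)\Bigl(\sum_{j\notin\omega}c_jp_j(\omega)\Bigr)\\
&\le\frac12\sum_{e(\omega)=0}\psi(\omega)^2\Bigl(\sum_{j\in\Omega}c_jp_j(\omega)\Bigr)^2
\le2N\sum_{j\in\Omega}c_j^2(A_j^0B_j^0)^{1/2}.
\end{align*}
For $A,B\ge0$ we have
\[
\tfrac{N+1}{2}\bigl(\sqrt A+\sqrt B\bigr)^2-\bigl(A+B+2N\sqrt{AB}\bigr)=\tfrac{N-1}{2}\bigl(\sqrt A-\sqrt B\bigr)^2\ge0 .
\]
We use this with $A=A_j^0$ and $B=B_j^0$ and add (\ref{Q2}). The result is
\[
Q_1+Q_2\le\frac{N+1}{2}\sum_{j\in\Omega}c_j^2\bigl(A_j+B_j+2(A_j^0B_j^0)^{1/2}\bigr)\le\frac{N+1}{2}\,G .
\]
By (\ref{CS}) we get $G\le(N+1)I(\rho,k)$, and (\ref{G}) completes the proof of the inequality.

It remains to show that the constant is optimal. For $0<\tau<1/2$ let $\xi_{\alpha\beta}$ be $1$ if $|\alpha|=|\beta|$, let it be $\tau$ if $|\alpha|$ and $|\beta|$ differ by one, and let it vanish otherwise. This matrix is positive semi-definite, because it arises by repeating rows and columns of a diagonally dominant tridiagonal matrix with positive diagonal. Put $\rho=\xi^2$ and $L=\binom{2N}{N}$. By (\ref{total}),
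\[
I(\rho,k)=\binom{2N}{N+1}\tau^2=\frac{N}{N+1}\,L\tau^2 .
\]
There are $L$ pairs with $|\alpha|=|\beta|$, and $j\in\alpha$ for half of them. Thus $\rho_j$ has diagonal entries $L/2+O(\tau^2)$ and off-diagonal entries $L\tau$. In Lemma~\ref{rows} we therefore have $x=L\tau$ and $t^2=2L+O(\tau^2)$, so that
\[
I(\rho_j,k_j)=\tfrac12L\tau^2+O(\tau^4).
\]
The ratio $\sum_jI(\rho_j,k_j)/I(\rho,k)$ tends to $(N+1)/2$ as $\tau\to0$. By continuity the same limit is approached by positive definite states.
\end{proof}

The case $N=2$ also establishes the optimality in Theorem~\ref{two}. As a vector of $2N$ qubits, the extremal $\xi$ is a Dicke state with a small admixture of its two neighbours. Such vectors are familiar from the theory of extreme spin squeezing, cf.\ \cite{SM}.

For $N\ge3$ qubits with unequal gaps we have not determined the optimal factor. Summing Theorem~\ref{two} over all pairs and using (\ref{mono}) shows that $C=3N/4$ is always valid.

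\section{More general entropies}

Let $f$ be a positive operator monotone function on $(0,\infty)$ with $f(1)=1$, $f(t)=tf(1/t)$ and $f(0)>0$. We call such a function regular, and we put $m(x,y)=yf(x/y)$. For positive definite $\rho$ with eigenvalues $\lambda_r$, the metric adjusted skew information \cite{H08} is
\[
I^f(\rho,k)=\frac{f(0)}{2}K_\rho(i[\rho,k]),\qquad K_\rho(X)=\sum_{r,s}\frac{|X_{rs}|^2}{m(\lambda_r,\lambda_s)},
\]
where $X$ is written in an eigenbasis of $\rho$. The entropies $-I^f$ include the Wigner-Yanase-Dyson entropies and the $\lambda$-entropies of \cite{H07}. The Wigner-Yanase entropy corresponds to $m(x,y)=(\sqrt x+\sqrt y)^2/4$.

We need three known facts. The quantity $I^f$ is additive on product states \cite{H08}. It satisfies (\ref{mono}), see \cite{CH,T}. Finally, $m$ lies between the harmonic and the arithmetic mean \cite{KA}. Together with the Cauchy-Schwarz inequality, the last fact gives
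\begin{equation}\label{sandwich}
\frac{(\tr XA)^2}{\tr\rho A^2}\le K_\rho(X)\le\tr X\rho^{-1}X
\end{equation}
for self-adjoint $X$ and $A\ne0$.

Takagi \cite{T} proved that none of these entropies is subadditive. We first observe that two qubits always suffice, with a violation that is uniform in $f$.

\begin{proposition}
For every regular $f$, a factor $C$ in (\ref{factor}) valid for $I^f$ on two qubits satisfies $C\ge4m(a,1-2a)$ for $0<a<1/2$. In particular $C\ge4/3$.
\end{proposition}

\begin{proof}
Take $k_1=k_2=\operatorname{diag}(0,1)$. In the standard basis of the symmetric subspace, $k_{12}=\operatorname{diag}(0,1,2)$. For small $\varepsilon>0$ let $\rho_{12}$ act on this subspace as
\[
\begin{pmatrix}a&\varepsilon&0\\ \varepsilon&1-2a&\varepsilon\\0&\varepsilon&a\end{pmatrix},
\]
and on the antisymmetric vector as multiplication by $\varepsilon$. The commutator $[\rho_{12},k_{12}]$ lives on the symmetric subspace and has four entries of modulus $\varepsilon$, so
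\[
K_{\rho_{12}}(i[\rho_{12},k_{12}])=\frac{4\varepsilon^2}{m(a,1-2a)}+o(\varepsilon^2).
\]
Each $\rho_j$ has diagonal entries $(1+\varepsilon)/2$ and off-diagonal entries $\sqrt2\,\varepsilon$, so $K_{\rho_j}(i[\rho_j,k_j])=8\varepsilon^2+o(\varepsilon^2)$. Let $\varepsilon\to0$. The last claim is the case $a=1/3$.
\end{proof}

For $f(t)=(1+t)/2$ the lower bound tends to $2$ as $a\to0$. Theorem~\ref{two} therefore does not extend to all metric adjusted skew informations.

We now remove the restriction on the dimensions.

\begin{theorem}\label{cone}
Let $F$ be an increasing function on the subsets of $\{1,\dots,N\}$ with $F(\emptyset)=0$.
\begin{enumerate}
\item For each integer $d\ge2$ there are spaces $H_j$ of finite dimension, observables $k_j$ and a separable positive definite density matrix $\rho$ such that
\[
(1-1/d)^{4N}F(M)\le\frac{2}{f(0)}\,I^f(\rho_M,k_M)\le(1-1/d)^{-1}F(M)
\]
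for all non-empty $M$ and all regular $f$.
\item If $F$ is strictly increasing and $f$ is given, these objects can be chosen such that $I^f(\rho_M,k_M)=F(M)$ for all non-empty $M$.
\end{enumerate}
\end{theorem}

An up-set is a non-empty family $\mathcal U$ of non-empty subsets which is closed under taking supersets. The reduction to up-sets and the use of secret sharing are taken from \cite{ILW}, and we use the familiar scheme that shares the secret separately within each minimal member of $\mathcal U$, cf.\ \cite{BL}. The additional difficulty here is that the secret must be moved by a sum of local observables in finite dimensions. We achieve this by storing the shares in quantum clocks, whose connection with superadditivity was discussed in \cite{T}.

\begin{proof}
If $0=v_0<v_1<\dots<v_l$ are the values of $F$, then $F$ is the sum of the indicator functions of the up-sets $\{F\ge v_i\}$ with weights $v_i-v_{i-1}$. Tensor products add skew informations, and scaling the observables by $s$ multiplies them by $s^2$. It therefore suffices to prove the first claim for the indicator function of an up-set $\mathcal U$.

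Put $\varepsilon=1/d$. On $\mathbf C^d$ let $n=\operatorname{diag}(0,1,\dots,d-1)$, let $V$ be the shift that raises $n$ by one and annihilates the last basis vector, and let $P$ be the projection onto $(1,\dots,1)$. The positive definite density matrices
\[
\sigma(\phi)=(1-\varepsilon)e^{-i\phi n}Pe^{i\phi n}+\frac{\varepsilon}{d}\,1
\]
satisfy $\tr\sigma(\phi)V=(1-\varepsilon)^2e^{i\phi}$, while $\tr\sigma(\phi)V^2$ is a constant multiple of $e^{2i\phi}$.

For each minimal member $T$ of $\mathcal U$ and each $j\in T$, party $j$ receives a copy of $\mathbf C^d$ with the observable $n/|T|$. Let $H_j$ be the tensor product of these copies and $k_j$ the sum of their observables. A party with no copies has $H_j=\mathbf C$ and $k_j=0$. Let $\sigma_T(\theta)$ be the average of $\bigotimes_{j\in T}\sigma(\phi_j)$ over phases that are uniformly distributed subject to $\sum_{j\in T}\phi_j=\theta$ modulo $2\pi$. We set
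\[
\sigma_\theta=\bigotimes_T\sigma_T(\theta),\qquad
\rho=\int_0^{2\pi}(1+\varepsilon\cos\theta)\,\sigma_\theta\,\frac{d\theta}{2\pi}.
\]
The density matrix $\rho$ is separable and positive definite. Conjugation by $e^{-itk}$ adds $t/|T|$ to each phase belonging to $T$, and thus maps $\sigma_\theta$ to $\sigma_{\theta+t}$. Differentiating and taking partial traces we obtain
\[
X_M:=i[\rho_M,k_M]=\int_0^{2\pi}\varepsilon\sin\theta\,(\sigma_\theta)_M\,\frac{d\theta}{2\pi}.
\]

If $M\notin\mathcal U$, then $M$ misses an element of every $T$. The phases in a proper subset of $T$ are independent and uniform for every $\theta$. Hence $(\sigma_\theta)_M$ is independent of $\theta$, and $X_M=0$.

If $M\in\mathcal U$, choose a minimal $T\subseteq M$. Let $Z$ be the tensor product of the shifts $V$ on the copies belonging to $T$, and put $A=(Z-Z^*)/(2i)$. We have $\tr\sigma_\theta Z=(1-\varepsilon)^{2|T|}e^{i\theta}$. Since $\tr\sigma_\theta Z^2$ is a constant multiple of $e^{2i\theta}$, we also have $\tr\rho Z^2=0$. As $Z$ is a contraction, it follows that
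\[
\tr X_MA=\tfrac12\varepsilon(1-\varepsilon)^{2|T|},\qquad\tr\rho_MA^2\le\tfrac12 .
\]
For an upper bound, put $p=1+\varepsilon\cos\theta$ and $q=\varepsilon\sin\theta$. The block matrix
\[
\int_0^{2\pi}\begin{pmatrix}p&q\\ q&q^2/p\end{pmatrix}\otimes(\sigma_\theta)_M\,\frac{d\theta}{2\pi}
\]
is positive semi-definite and has first row $(\rho_M,X_M)$. Taking the Schur complement we see that $\tr X_M\rho_M^{-1}X_M$ is at most the mean value of $q^2/p$. By (\ref{sandwich}) we conclude that
\[
\frac{\varepsilon^2}{2}(1-\varepsilon)^{4N}\le K_{\rho_M}(X_M)\le\frac{\varepsilon^2}{2(1-\varepsilon)} .
\]
Multiplying all the observables by $\sqrt2/\varepsilon$ proves the first claim.

For fixed $f$, consider the functions $M\mapsto I^f(\rho_M,k_M)$ that come from separable positive definite density matrices. By tensor products and scaling they form a convex cone in $\mathbf R^{2^N-1}$. By (\ref{mono}) and the first claim, its closure is the cone of non-negative increasing functions. A convex set in a space of finite dimension contains the interior of its closure, and every strictly increasing function lies in that interior. This proves the second claim.
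\end{proof}

It follows that an inequality
\[
\sum_Ma_M\,I^f(\rho_M,k_M)\ge0
\]
holds for all states and observables in all finite dimensions if and only if $\sum_{M\in\mathcal U}a_M\ge0$ for every up-set $\mathcal U$. The criterion does not depend on $f$, and it is unchanged if only separable states are allowed. The up-set of all non-empty sets gives the optimality of the factor $N$ in \cite{T}. More generally, for any $r\le N$, every group of $r$ parties may hold a fraction of the total skew information arbitrarily close to one, while every smaller group holds none at all.

\end{document}
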